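# The Compound Multiple Access Channel with Non-Causally Conferencing Encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiese, Boche, Bjelaković and Jungnickel introduced a non-causal generalization of Willems' conferencing for the compound multiple access channel. Their main theorem states that this generalization does not enlarge the capacity region. We show that it does, and we determine the correct region. The result holds for arbitrary, possibly infinite, channel state partitions and for both average and maximal error, with an exponential strong converse for the latter. The formula is regularized, and an example shows that its single-letter version can be too small. We prove that the single-letter version is exact for the binary adder and for channels whose output determines one input. For uniformly positive channels of uniformly full row rank and small conferencing capacities, it is exact near every point where the cooperation gain has infinite slope. For every channel, the gain over Willems' conferencing is at most of the order of the square root of the smaller conferencing capacity. These converses also match the known lower bounds for cooperation facilitators, in order for all channels and in the leading constant for positive channels of full row rank.

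## I. Introduction

### A. Motivation

Two base stations serving one terminal can cooperate by talking to each other. They can also be instructed by a central node which sees both data streams. In the second architecture, the node may inspect many candidate codeword pairs and announce one that suits the channel. It is natural to ask how much this ability is worth when the backhaul is limited and the channel is only partly known.

### B. Theory

Willems [2] found the capacity region of the multiple access channel (MAC) whose encoders exchange messages over links of capacities $C_1,C_2$. Wiese, Boche, Bjelaković and Jungnickel [1] treated compound MACs with partial channel state information and allowed the conference to be any rate-constrained function of both encoders' knowledge. According to [1, Theorem 2], the capacity region is still of Willems' form. This is correct for Willems' protocols, the only ones used in the sequel [3]. It fails for the general functions admitted in [1].

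The reason is known from the *cooperation facilitator* of Noorzad, Effros, Langberg and Ho [4]. For a single known MAC, a facilitator of rate $C$ can raise the sum capacity by order $\sqrt C$ [5], [7], and it makes the maximal- and average-error regions equal [6]. Kosut, Effros and Langberg [8] obtained the achievable gain $\sqrt{2vC}+o(\sqrt C)$ with an explicit variance $v$. The best converse for this model known to us is that of [7]. It brackets the sum capacity between multi-letter expressions, and its estimates give a gain of order at most $C^{1/3}$.

We determine the capacity region of the model of [1] and prove single-letter converses which meet these lower bounds. Several tools come from earlier work.

- The random code combines superposition with Marton-type covering, as in [5], [11].
- Our regularized formula resembles that of Traskov and Kramer [9] for diamond networks.
- The square-root bound uses an entropic form of Kosut's wringing inequality [14]. We prove it by a perturbation argument in the spirit of [15].
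- Auxiliary outputs which render the inputs conditionally independent go back to Ozarow [12]. Kang and Liu [10] and Saeedi Bidokhti and Kramer [11] used them for diamond networks, and [11] settles the diamond network with a binary adder. We choose such outputs adaptively, as Hekstra and Willems [13] do for their parallel channels.

The main new ingredient is Lemma 5. It constructs, for every input distribution, an auxiliary output which works simultaneously for a whole class of channels and loses nothing at small dependence.

### C. Organization of the Paper

Section II contains the model and the results. Section III gives the achievability proof and Section IV the converses. Section V treats cooperation facilitators and a channel for which one letter is not enough. Three auxiliary estimates are in the Appendix.

### D. Notation

Logarithms are natural, $h$ is the binary entropy, $a\wedge b=\min(a,b)$ and $[1,M]=\{1,\dots,M\}$. For a rate pair $R\ge0$ and a number $c\geq 0$, the pair $R+c$ has coordinates $R_\nu+c$, and $R\ominus c$ has coordinates $(R_\nu-c)^+$. We put $\varphi(\eta)=h(\eta)+\eta\log|\mathcal Z|$, where $\mathcal Z$ is the output alphabet.

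## II. Channel Model and Main Results

### A. The Channel Model

Let $\mathcal X,\mathcal Y,\mathcal Z$ be finite, and let $\mathcal W$ be a nonempty set of stochastic matrices $W(z|x,y)$, called states. One state acts memorylessly throughout a block. Encoder $\nu$ knows the cell containing the state in a partition $\{\mathcal W_{\tau_\nu}:\tau_\nu\in T_\nu\}$ of $\mathcal W$. The receiver knows its cell in a third partition. In contrast to [1], all three partitions may be infinite. We write $\mathcal W_\tau=\mathcal W_{\tau_1}\cap\mathcal W_{\tau_2}$ and only consider $\tau=(\tau_1,\tau_2)$ for which this set is nonempty.

**Definition 1** ([1]). A code of blocklength $n$ with conferencing capacities $C_1,C_2$ has a conferencing function
$$g:[1,M_1]\times[1,M_2]\times T_1\times T_2\to\Gamma,$$
where $\Gamma$ is finite. For fixed $(j,\tau_1)$, the function $g(j,k,\tau_1,\tau_2)$ takes at most $e^{nC_2}$ values. For fixed $(k,\tau_2)$, it takes at most $e^{nC_1}$ values. The codeword of encoder 1 is a function of $j$, $\tau_1$ and the value of $g$. That of encoder 2 is a function of $k$, $\tau_2$ and the value of $g$. The decoder estimates $(j,k)$ from the output and its own state information.

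The rates are $\frac1n\log M_\nu$. The average and maximal errors are taken over message pairs, followed by the supremum over states. Capacity regions are defined as usual.

Throughout, $C_1,C_2>0$ and
$$C_0:=C_1\wedge C_2 .$$
If one capacity vanishes, $g$ is a one-way Willems conference, so the generalization adds nothing.

### B. The Capacity Region

Let $\Pi_m$ be the set of all distributions of triples $(U,X^m,Y^m)$ with $U$ finite. No conditional independence is required. For $p\in\Pi_m$ and a set $\mathcal V$ of states, let $Z_W^m$ be the output in state $W$, and put $d(p)=\frac1mI(X^m;Y^m|U)$ and
$$
\begin{aligned}
I_1(p)&=\inf_{W\in\mathcal V}\tfrac1m I(X^m;Z_W^m|Y^m,U),&
I_2(p)&=\inf_{W\in\mathcal V}\tfrac1m I(Y^m;Z_W^m|X^m,U),\\
I_3(p)&=\inf_{W\in\mathcal V}\tfrac1m I(X^m,Y^m;Z_W^m|U),&
I_4(p)&=\inf_{W\in\mathcal V}\tfrac1m I(X^m,Y^m;Z_W^m).
\end{aligned}
$$
Let $\mathcal R(p,\mathcal V)$, or $\mathcal R(p)$ for short, consist of the pairs $R\ge0$ with
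$$
\begin{gathered}
R_1\le I_1(p)+C_1,\qquad R_2\le I_2(p)+C_2,\\
R_1+R_2\le s(p):=\bigl(I_3(p)+C_1+C_2-d(p)\bigr)\wedge I_4(p).
\end{gathered}\tag{1}
$$
Let $\mathcal A_m(\mathcal V,\delta)$ be the closure of the union of these sets over $p\in\Pi_m$ with $d(p)\le\delta$. For $m=\infty$, the union runs over all lengths. Finally, set
$$\mathcal A_m^*(\delta)=\bigcap_\tau\mathcal A_m(\mathcal W_\tau,\delta).$$

**Theorem 1.** *The capacity region equals $\mathcal A^*_\infty(C_0)$ under both error criteria. More precisely:*

1. *Every pair in this region is achievable with exponentially decreasing maximal error.*
2. *A code with rate pair $R$ and average error $\lambda$ satisfies $R\ominus\frac1n(\log 2+\lambda\log M_1M_2)\in\mathcal A^*_\infty(C_0)$.*
3. *A code with rate pair $R$ and maximal error at most $1-e^{-n\kappa}$, where $0\le\kappa\le\frac12$, satisfies $R\ominus\varphi(\sqrt{\kappa/2})\in\mathcal A^*_\infty(C_0)$.*

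For finite partitions, the region of [1, Theorem 2] is $\mathcal A_1^*(0)$ up to closure, since independent auxiliary variables for the different $\tau$ can be combined into one. This region can be strictly smaller than the capacity region.

**Example 1.** Consider the binary adder $Z=X+Y$ with $X,Y\in\{0,1\}$, and let $C_1=C_2=0.0051$. Sum rates in $\mathcal A_1^*(0)$ are at most $\frac32\log2+0.0102<1.05$. Now take $U$ constant and $X,Y$ uniform with $\mathbb P[X=Y]=0.55$. Then $d(p)=\log 2-h(0.55)<0.0051$, and the sum rate $h(0.55)+0.55\log2>1.069$ is achievable. This is the coordination gain found in [5].

**Remark 1.** The converse in [1, Section IV-A] treats the two channel inputs as independent given the conference outcome. This holds for Willems' protocols [2], but not for general $g$. For Willems' protocols, the distribution constructed in Section IV-A below has $d(p)=0$, and Proposition 1 recovers the outer bound $\mathcal A_1^*(0)$.

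### C. Single-Letter Results

For finite $\mathcal W$, the support lemma [17] allows $U$ in $\mathcal A_1^*(\delta)$ to be restricted to $|\mathcal X||\mathcal Y|+3|\mathcal W|$ values. Put $L=1+\log(|\mathcal X||\mathcal Y|)$.

**Theorem 2.** *For every compound MAC, every achievable pair $R$ satisfies*
$$R\ominus\bigl(2L\sqrt{C_0}+C_0\bigr)\in\mathcal A_1^*(0).$$

**Definition 2.** $\mathcal W$ is *regular* if there are $\sigma>0$ and $\beta<\infty$ with the following property. Every $W\in\mathcal W$, viewed as a matrix with rows indexed by $\mathcal X\times\mathcal Y$, has entries at least $\sigma$ and has a right inverse whose rows have $\ell^1$-norm at most $\beta$. In this case we put
$$\Lambda=\frac{2\log(1/\sigma)}{\log\bigl(1+1/(16\beta^2|\mathcal X|)\bigr)}.$$

If $|\mathcal Z|\ge|\mathcal X||\mathcal Y|$, then Lebesgue-almost every finite family of states is regular.

**Theorem 3.**

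1. *The capacity region equals $\mathcal A_1^*(C_0)$ for all $C_1,C_2>0$ if in every state the output determines $X$. The same holds for the binary adder.*
2. *If $\mathcal W$ is regular, every achievable $R$ satisfies $R\ominus\Lambda C_0\in\mathcal A_1^*(C_0)$.*
3. *Let $\mathcal W$ be regular, $R^0\ge0$ and $\delta>0$. Suppose that $R^0+(3\Lambda+2)\delta$ is achievable with conferencing capacities $(\delta,\delta)$. Then for all $C_1,C_2$ with $0<C_0<\delta$, the capacity region coincides with $\mathcal A_1^*(C_0)$ on the set $\{R\le R^0+\Lambda\delta\}$.*
4. *There is a single-state MAC whose capacity region is strictly larger than $\mathcal A_1^*(C_0)$ for all sufficiently small $C_1=C_2$.*

The hypothesis of part 3 holds whenever cooperation moves the boundary outward from $R^0$ with infinite slope.

For a single state $W$, let $\Sigma_0$ be the maximum of $I(X,Y;Z)$ over independent inputs. Let $v$ be the largest variance of $D(W(\cdot|X,Y)\|P_Z)$ among the maximizers. The chain rule gives $I_1+I_2\ge I_3-d$ for a single state. Hence the largest sum rate in $\mathcal A_m^*(C_0)$ is
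$$\Sigma_m=\sup\{s(p):p\in\Pi_m,\ d(p)\le C_0\},$$
and the sum capacity is $\Sigma_\infty=\sup_{m\geq1}\Sigma_m$.

**Corollary 1.** *Let $\{W\}$ be regular. If $v>0$, then for all sufficiently small $C_1,C_2$,*
$$\Sigma_\infty=\max_{I(X;Y|U)\le C_0}\bigl(I(X,Y;Z|U)+C_1+C_2-I(X;Y|U)\bigr)\wedge I(X,Y;Z).$$
*For any $v\ge 0$ and $C_1=C_2=C\to0$, one has $\Sigma_\infty=\Sigma_0+\sqrt{2vC}+o(\sqrt C)$.*

We will repeatedly use two consequences of (1).

- **(P1)** If $d(p')\le d(p)\le C_0$ and $I_l(p)\le I_l(p')+c$ for $l=1,\dots,4$, then $R\in\mathcal R(p)$ implies $R\ominus c\in\mathcal R(p')$.
- **(P2)** Mix two members of $\Pi_1$ by a coin which is included in $U$. Then $d$ is affine and each $I_l$ is concave in the mixing weight. So the region of the mixture contains the corresponding convex combination of the two regions.

## III. The Achievability Proof

### A. A Random Code

We first work without state information.

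**Lemma 1.** *Let $d(p)\le C_0$, $R\in\mathcal R(p,\mathcal V)$ and $\gamma>0$. There is $\zeta>0$ such that for large $n$ there is a random code with $M_\nu=\lceil e^{n(R_\nu-\gamma)}\rceil$ and conferencing capacities $C_\nu+\gamma$ which satisfies*
$$\mathbb E\Bigl[\sup_{W\in\mathcal V}\lambda_W(j,k)\Bigr]\le e^{-2n\zeta}\qquad\text{for all }(j,k).$$
*Here $\lambda_W(j,k)$ is the error probability of the pair $(j,k)$ in state $W$.*

*Proof.* By treating $m$ letters as one, we may assume $p\in\Pi_1$. The fewer than $m$ leftover positions are absorbed by decreasing $\gamma$. We may also assume $M_1M_2>1$. Write $d=d(p)$ and set
$$\mu_\nu=M_\nu\wedge\lceil e^{n(C_\nu-d)}\rceil,\qquad \xi_\nu=\lceil M_\nu/\mu_\nu\rceil,\qquad N=\lceil e^{n(d+\gamma/2)}\rceil .$$
Represent the messages injectively as $j=(i_1,j')$ and $k=(i_2,k')$ in $[1,\mu_\nu]\times[1,\xi_\nu]$.

*Encoding.* Independently for each *cloud* $c=(i_1,i_2,t)$, $t\in[1,N]$, draw $\mathbf u_c$ from $p_U^n$. Given $\mathbf u_c$, draw all $\mathbf x_{cj'}$ and $\mathbf y_{ck'}$ independently from $p_{X|U}^n$ and $p_{Y|U}^n$.

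Fix a small $\eta>0$. The conference announces $c=(i_1,i_2,t)$, where $t$ is the first index for which the type of $(\mathbf u_c,\mathbf x_{cj'},\mathbf y_{ck'})$ is within $\ell^1$-distance $\eta$ of $p$. If there is none, it takes $t=1$. The encoders send $\mathbf x_{cj'}$ and $\mathbf y_{ck'}$. The conference is admissible because $\mu_\nu N\le4e^{n(C_\nu+\gamma/2)}$.

By the usual lower bound on the probability of a type class, each $t$ qualifies with probability at least $e^{-n(d+\gamma/4)}$ for large $n$. So the search fails with probability at most $\exp(-e^{n\gamma/4})$.

*Decoding.* Let $E$ be the set of $(\mathbf u,\mathbf x,\mathbf y,\mathbf z)$ whose type is within $2\eta$ of $p(u,x,y)W(z|x,y)$ for some $W\in\mathcal V$. The decoder looks for a unique index triple $(\tilde c,\tilde j,\tilde k)$ whose codewords lie in $E$ together with the output. If the search succeeded, the true triple fails this test with exponentially small probability, uniformly in $W$, by Hoeffding's inequality.

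*Competing triples.* Put $\overline W(\mathbf z|\mathbf x,\mathbf y)=\sup_{W}W^n(\mathbf z|\mathbf x,\mathbf y)$. Each $W^n(\cdot|\mathbf x,\mathbf y)$ is constant on conditional type classes, so
$$\sum_{\mathbf z}\overline W(\mathbf z|\mathbf x,\mathbf y)\le(n+1)^{|\mathcal X||\mathcal Y||\mathcal Z|}.$$
We may therefore replace all states by $\overline W$ at a polynomial cost, and bound the probability that a competitor lies in $E$ with a fixed $\mathbf z$.

Suppose the search succeeds and does not select the cloud $\tilde c$. Then it selects the same codewords as the search with $\tilde c$ deleted, and that search is independent of cloud $\tilde c$. Inside the selected cloud, the codewords with $\tilde j\ne j'$ or $\tilde k\ne k'$ were not inspected, so they keep their conditional distributions. Thus a competitor has a given joint type $q$ with $\mathbf z$ with probability at most $e^{-n(I_q(X;Y|U)+F(q))}$, where $F$ is as follows.

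| Competitor | Number, at most | $F(q)$ |
|---|---|---|
| other cloud | $32e^{n(R_1+R_2+d-\gamma/2)}$ | $I_q(U,X,Y;Z)$ |
| same cloud, both indices wrong | $16e^{n(R_1+R_2-C_1-C_2+2d-2\gamma)}$ | $I_q(X,Y;Z\mid U)$ |
| same cloud, only $\tilde j$ wrong | $4e^{n(R_1-C_1+d-\gamma)}$ | $I_q(X;Z\mid Y,U)$ |
| same cloud, only $\tilde k$ wrong | $4e^{n(R_2-C_2+d-\gamma)}$ | $I_q(Y;Z\mid X,U)$ |

Entropy is uniformly continuous. For small $\eta$ and all types occurring in $E$, the four exponents $I_q(X;Y|U)+F(q)$ are therefore at least $d+I_l(p)-\gamma/4$, with $l=4,3,1,2$ respectively. By (1), each row contributes at most a polynomial times $e^{-n\gamma/4}$. ∎

### B. Extracting a Deterministic Code

We prove Theorem 1.1. Let $0\ne R\in\mathcal A_\infty^*(C_0)$ and $0<\gamma\le\frac12$.

Partition the set of all stochastic matrices into finitely many cells, such that within a cell corresponding rows have total variation distance at most $\gamma$. Call $\tau,\tau'$ equivalent if $\mathcal W_\tau$ and $\mathcal W_{\tau'}$ meet the same cells. There are finitely many equivalence classes.

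For each class choose a representative $\tau$ and a $p$ with $d(p)\le C_0$ and $R\ominus\gamma\in\mathcal R(p,\mathcal W_\tau)$. Let $\mathcal V$ be the union of the sets $\mathcal W_{\tau'}$ in the class. The output of any $W'\in\mathcal V$ can be coupled to that of some $W\in\mathcal W_\tau$ so that each letter differs with probability at most $\gamma$. By Lemma 6a, replacing $\mathcal W_\tau$ by $\mathcal V$ lowers each $I_l(p)$ by at most $\varphi(\gamma)$. Hence
$$R\ominus(\gamma+\varphi(\gamma))\in\mathcal R(p,\mathcal V).$$

Apply Lemma 1 to this pair and draw $b$ independent copies of the random code. By Markov's inequality, a fixed message pair has $\sup_W\lambda_W(j,k)>e^{-n\zeta}$ in all copies with probability at most $e^{-nb\zeta}$. Take a constant $b>(R_1+R_2)/\zeta$. For large $n$, the union bound then gives $b$ deterministic codes such that every message pair has error at most $e^{-n\zeta}$ in one of them, for all $W\in\mathcal V$ at once.

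The final conferencing function announces the class of $\tau$, a good copy for $(j,k)$, and the conference value of that copy. This enlarges the ranges by a constant factor.

The encoders tell the receiver the class and the copy in a prefix, as in the elimination technique [18]. To see that this is possible, regard each $W\in\mathcal W$ as a single-user channel with input alphabet $\mathcal X\times\mathcal Y$. Its capacity is at least $R_1+R_2$. By concavity, the uniform input gives mutual information at least $(R_1+R_2)/(|\mathcal X||\mathcal Y|)>0$ in every state. The compound channel coding theorem [17, Ch. 10] therefore provides prefix codes whose maximal error decays exponentially, uniformly over $\mathcal W$.

For total length $n'$, take $n=\lfloor n'/(1+2\gamma/C_0)\rfloor$ and use the other positions for the prefix. For large $n'$ the conferencing capacities $C_1,C_2$ are respected and the maximal error is exponentially small. The rates tend to $R$ as $\gamma\to0$. ∎

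## IV. The Converses

### A. The Converse for Theorem 1

Fix a code and $\tau$. Let $S_1,S_2$ be independent uniform messages, $G$ the conference outcome and $X^n,Y^n$ the codewords. Let $p\in\Pi_n$ be the distribution of $(G,X^n,Y^n)$. It does not depend on $W\in\mathcal W_\tau$.

We have $H(G|S_2)\le nC_1$ and $H(G|S_1)\le nC_2$. Since $G$ is a function of the independent messages,
$$nd(p)\le I(S_1;S_2|G)=H(G|S_1)+H(G|S_2)-H(G).$$
As $H(G)\geq H(G|S_\nu)$, it follows that
$$d(p)\le C_0,\qquad H(G)\le n\bigl(C_1+C_2-d(p)\bigr).\tag{2}$$

Suppose that $H(S_1,S_2|Z_W^n)\le n\eta$ for all $W\in\mathcal W_\tau$. Since $Y^n$ is a function of $(S_2,G)$,
$$
\begin{aligned}
\log M_1&\le H(G|S_2)+I(S_1;Z_W^n|S_2,G)+n\eta\\
&\le nC_1+I(X^n;Z_W^n|Y^n,G)+n\eta ,
\end{aligned}
$$
and symmetrically for $M_2$. Likewise,
$$\log M_1M_2\le\bigl(H(G)+I(X^n,Y^n;Z_W^n|G)\bigr)\wedge I(X^n,Y^n;Z_W^n)+n\eta .$$
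Together with (2), this gives $R\ominus\eta\in\mathcal R(p,\mathcal W_\tau)$.

Part 2 now follows from Fano's inequality. For part 3, let $\tilde Z^n$ have, for each message pair, the output distribution conditioned on correct decoding. Then $\tilde Z^n$ determines the messages. By Lemma 6 there is a coupling with
$$H(S_1,S_2|Z_W^n)\le H(\tilde Z^n|Z_W^n)\le n\varphi(\sqrt{\kappa/2}).$$
This completes the proof of Theorem 1. ∎

### B. The Square-Root Bound

**Lemma 2.** *For finite random variables $X,Y$ and $\theta>0$, there is a finite $V$ with $I(V;X,Y)\le I(X;Y)/\theta$ such that every conditional distribution $P$ of $(X,Y)$ given $V$ satisfies*
$$P(E\times F)^{1+\theta}\le P_X(E)P_Y(F)\qquad\text{for all sets }E,F.$$

*Proof.* Choose $V$ to minimize $I(X;Y|V)+\theta I(V;X,Y)$. This amounts to evaluating the lower convex envelope of the continuous function $I_P(X;Y)-\theta H(P)$, so a finite minimizer exists by Carathéodory's theorem. Comparison with constant $V$ gives the bound on $I(V;X,Y)$.

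By minimality, any further splitting of a conditional distribution $P$ by a variable $B$ satisfies $I(X;Y)-I(X;Y|B)\le\theta I(B;X,Y)$. Equivalently,
$$I(B;X)+I(B;Y)\le(1+\theta)I(B;X,Y).$$
Assume $P(E\times F)>0$, and split off $Q=P(\cdot|E\times F)$ with weight $t$. The other component has divergence $O(t^2)$ from $P$. Dividing by $t$ and letting $t\to0$ gives
$$D(Q_X\|P_X)+D(Q_Y\|P_Y)\le(1+\theta)\log\frac1{P(E\times F)} .$$
The left side is at least $-\log P_X(E)-\log P_Y(F)$. ∎

**Proposition 1.** *For every $p\in\Pi_m$ there is $p'\in\Pi_1$ with $d(p')=0$ and $I_l(p)\le I_l(p')+2L\sqrt{d(p)}+d(p)$ for all $l$.*

*Proof.* Apply Lemma 2 to $(X^m,Y^m)$ given each value of $U$. Additional conditioning on $V$ lowers each of the three conditional mutual informations by at most $I(V;X^m,Y^m|U)\le md(p)/\theta$.

Let $i$ be uniform on $[1,m]$ and let $\hat p$ be the distribution of $((i,U,V),X_i,Y_i)$. Memorylessness and concavity give
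$$I_l(p)\le I_l(\hat p)+d(p)/\theta\qquad(l=1,\dots,4).$$

Obtain $p'$ by replacing each conditional input distribution $P$ of $\hat p$ with the product $Q$ of its marginals. Then $P^{1+\theta}\le Q$ pointwise. By Jensen's inequality, the same relation holds between the unconditional input distributions of $\hat p$ and $p'$. Where $P>Q$, it implies
$$P-Q\le P\log\frac PQ\le\theta P\log\frac1P,\qquad\log\frac1Q\le(1+\theta)\log\frac1P .$$
By Lemma 7, the replacement costs at most $\theta(1+\theta)\sum P\log^2(e/P)$. Since $\log^2$ is concave on $[e,\infty)$, this is at most $\theta(1+\theta)L^2$.

Choose $\theta=\sqrt{d(p)}/L$. If $d(p)=0$, take $V$ constant and $p'=\hat p$. ∎

Theorem 2 follows from Theorem 1, Proposition 1 and (P1).

### C. Auxiliary Outputs

Call a channel $K(a|x,y)$ with finite output *simulable* if for every $W\in\mathcal V$ there is a stochastic matrix $N_W$ with $K=WN_W$. For an input distribution $P$ and the output $A$ of $K$, put
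$$J(P,K)=I(X;Y)-I(X;Y|A)=I(A;X)+I(A;Y)-I(A;X,Y).$$

**Lemma 3.** *Assign a simulable channel $K_P$ to every distribution $P$ on $\mathcal X\times\mathcal Y$. For every $p\in\Pi_m$ there is $\hat p\in\Pi_1$, with conditional input distributions $P_u$, such that*
$$I_l(p)\le I_l(\hat p)\quad(l=1,\dots,4),\qquad\sum_u\hat p(u)J(P_u,K_{P_u})\le d(p).$$

*Proof.* Define $A_1,\dots,A_m$ recursively. Put $U_i=(U,A^{i-1})$. Let $P$ be the conditional distribution of $(X_i,Y_i)$ given the value of $U_i$, and draw $A_i$ from $K_P(\cdot|X_i,Y_i)$. This construction does not involve the state. We have
$$
\begin{aligned}
&I(X^m;Y^m|U_i)-I(X^m;Y^m|U_{i+1})\\
&\quad=I(A_i;X^m|U_i)+I(A_i;Y^m|U_i)-I(A_i;X^m,Y^m|U_i)\\
&\quad\ge I(A_i;X_i|U_i)+I(A_i;Y_i|U_i)-I(A_i;X_i,Y_i|U_i).
\end{aligned}
$$
Let $\hat p$ be the distribution of $((i,U_i),X_i,Y_i)$ with $i$ uniform. Summing over $i$ proves the claim about $J$.

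Now fix $W$. By simulability, the same joint distribution is obtained by generating each $A_i$ from $(U_i,Z_i)$ and fresh randomness. Then $A^{i-1}$ is generated from $(U,Z^{i-1})$ alone, so
$$H(Z_i|U,Y^m,Z^{i-1})=H(Z_i|U_i,Y^m,Z^{i-1})\le H(Z_i|U_i,Y_i).$$
Subtracting $H(Z_i|X_i,Y_i)$ and summing gives
$$I(X^m;Z^m|Y^m,U)\le\sum_iI(X_i;Z_i|Y_i,U_i).$$
This is the case $l=1$. The cases $l=2,3$ are proved in the same way, and $l=4$ follows from memorylessness and concavity. ∎

If the output determines $X$, then $A=X$ is simulable and $J=I(X;Y)$. Thus $d(\hat p)\le d(p)$, and (P1) proves the first assertion of Theorem 3.1.

For the other assertions we use a channel $K$ designed for a reference distribution $\pi$.

**Lemma 4.** *Suppose that $X,Y$ are independent given $A$ when the input of $K$ has distribution $\pi$. Let $\ell=\log\frac{\pi}{\pi_X\pi_Y}$ and $P\ll\pi$. Then*
$$J(P,K)\ge\mathbb E_P\ell-D(P_A\|\pi_A).$$
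*If $P$ and $\pi$ have the same marginals, then $J(P,K)\ge\mathbb E_P\ell$.*

*Proof.* Write $D_X,D_A,D_{X|A}$, etc., for the marginal and conditional divergences between the joint distributions induced by $P$ and $\pi$. Then
$$
\begin{aligned}
I_P(X;Y)&=\mathbb E_P\ell+D(P\|\pi)-D_X-D_Y,\\
D(P\|\pi)&=D_A+I_P(X;Y|A)+D_{X|A}+D_{Y|A}.
\end{aligned}
$$
Hence
$$J(P,K)=\mathbb E_P\ell+D_A+(D_{X|A}-D_X)+(D_{Y|A}-D_Y).$$
Each bracket is at least $-D_A$ by the chain rule, and is nonnegative if the marginals agree. ∎

### D. Regular Channels

Let $\mathcal V$ be regular. Necessarily $\beta\ge1$. Put $r=1/(4\beta)$ and define $\varepsilon$ by $e^{4\varepsilon}=1+r^2/|\mathcal X|$. Then $\Lambda=\log(1/\sigma)/(2\varepsilon)$.

**Lemma 5.** *For every distribution $P$ on $\mathcal X\times\mathcal Y$ there are a simulable $K$ and a distribution $\pi\gg P$ with the same marginals as $P$ such that*
$$J(P,K)\ge I_\pi(X;Y)+\varepsilon\|P-\pi\|_1 .$$

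*Proof.* Let $\mathcal X_0,\mathcal Y_0$ be the supports of $P_X,P_Y$.

*Choice of $\pi$.* Let $\pi$ minimize the convex function $I_\pi(X;Y)+\varepsilon\|P-\pi\|_1$ over the couplings of $P_X$ and $P_Y$. It is positive on $\mathcal X_0\times\mathcal Y_0$, since otherwise the derivative towards $P_XP_Y$ would be $-\infty$. The optimality condition on this set reads
$$\ell(x,y):=\log\frac{\pi(x,y)}{P_X(x)P_Y(y)}=\alpha(x)+\alpha'(y)+\varepsilon\chi(x,y),$$
for some functions $\alpha,\alpha',\chi$ with $|\chi|\le1$ and $\chi\cdot(P-\pi)=|P-\pi|$. Because the marginals agree,
$$\mathbb E_P\ell=I_\pi(X;Y)+\varepsilon\|P-\pi\|_1 .\tag{3}$$

The optimality condition also shows that $\pi(x,y)\pi(x',y')$ and $\pi(x,y')\pi(x',y)$ differ by a factor of at most $e^{4\varepsilon}$. Summing over $x',y'$ gives $|\ell|\le4\varepsilon$. Thus
$$\pi(x,y)=P_X(x)P_Y(y)\bigl(1+c(x,y)\bigr),\qquad|c|\le r^2/|\mathcal X|,$$
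where $c$ has mean zero in each variable separately.

*Choice of $K$.* For $a=(x_0,\pm)$ with $x_0\in\mathcal X_0$, put
$$b_a(x)=\pm r\bigl(1_{\{x=x_0\}}-P_X(x_0)\bigr),\qquad b'_a(y)=\pm\frac{|\mathcal X_0|}{r}c(x_0,y).$$
Both functions are bounded by $r$ in absolute value. The uniform average over $a$ of $(1+b_a(x))(1+b_a'(y))$ is $1+c(x,y)$. Therefore
$$K(a|x,y)=\frac{(1+b_a(x))(1+b'_a(y))}{2|\mathcal X_0|\,(1+c(x,y))}=:\frac{1+e_a(x,y)}{2|\mathcal X_0|}$$
is a channel on $\mathcal X_0\times\mathcal Y_0$. Extend it by $e_a=0$ elsewhere. For each $a$, the product $\pi(x,y)K(a|x,y)$ factorizes in $x$ and $y$. So Lemma 4 and (3) give the asserted inequality.

*Simulability.* We have $\sum_ae_a=0$ and
$$|e_a|\le\frac{2r+2r^2}{1-r^2}\le4r=\frac1\beta .$$
Let $B_W$ be the right inverse of $W$ from Definition 2. Then
$$N_W(a|z)=\frac{1+(B_We_a)(z)}{2|\mathcal X_0|}$$
is nonnegative, sums to one over $a$, and satisfies $WN_W=K$. ∎

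**Proposition 2.** *If $\mathcal V$ is regular, then for every $p\in\Pi_m$ there is $p'\in\Pi_1$ with $d(p')\le d(p)$ and*
$$I_l(p)\le I_l(p')+\Lambda\bigl(d(p)-d(p')\bigr)\qquad(l=1,\dots,4).$$

*Proof.* Apply Lemma 3 with the channels of Lemma 5. Obtain $p'$ from $\hat p$ by replacing each $P_u$ with the corresponding $\pi_u$. With $\Delta=\sum_u\hat p(u)\|P_u-\pi_u\|_1$, the two lemmas give
$$d(p')+\varepsilon\Delta\le d(p).$$
The unconditional input distributions of $\hat p$ and $p'$ are also within $\ell^1$-distance $\Delta$. By Lemma 7, $I_l(\hat p)\le I_l(p')+\frac\Delta2\log\frac1\sigma$ for all $l$. ∎

Theorem 3.2 follows by (P1). For exactness, note that $p'$ loses rate only in proportion to the dependence it saves. We now spend the saved dependence where it is worth more.

*Proof of Theorem 3.3.* Fix $\tau$. By part 2, there is $p''\in\Pi_1$ with $d(p'')\le\delta$ whose region for the capacities $(\delta,\delta)$ contains $R^0+(2\Lambda+1)\delta$. By (1), its region for arbitrary capacities contains $R^0+2\Lambda\delta$.

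Let $R\le R^0+\Lambda\delta$ be achievable with $(C_1,C_2)$, and let $\gamma>0$. Then $R+\Lambda\delta\in\mathcal R(p'')$. Theorem 1 and Proposition 2 give $p'\in\Pi_1$ with $d':=d(p')\le C_0$ and
$$R\ominus\bigl(\gamma+\Lambda(C_0-d')\bigr)\in\mathcal R(p').$$
Mix $p'$ and $p''$, giving $p''$ the weight $\theta=(C_0-d')/(\delta-d')$. The mixture has $d\le C_0$. Moreover,
$$(1-\theta)(C_0-d')=\theta(\delta-C_0)\le\theta\delta .\tag{4}$$
By (P2), its region contains $R\ominus\gamma$. Letting $\gamma\to0$ shows $R\in\mathcal A_1(\mathcal W_\tau,C_0)$. The reverse inclusion is part of Theorem 1. ∎

*Proof of Corollary 1.* The expansion follows from Proposition 2 and Lemma 8.

Let $v>0$. By (7) in the Appendix, there is $p''\in\Pi_1$ with constant $U$, $\delta:=d(p'')>0$ and $I_4(p'')>\Sigma_0+(\Lambda+1)\delta$. By Theorem 2, $\Sigma_\infty\to\Sigma_0$ as $C_1,C_2\to0$. For small capacities we therefore have $C_0<\delta$ and $s(p'')\ge\Sigma_\infty+\Lambda\delta$.

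Given $p$ with $d(p)\le C_0$, take $p'$ from Proposition 2 and mix it with $p''$ as above. By (4) and the concavity of $s$, the mixture has $s\ge s(p)$ and $d\le C_0$. Hence $\Sigma_\infty=\Sigma_1$. ∎

### E. The Binary Adder

It remains to prove the second assertion of Theorem 3.1. Call $P$ *positively correlated* if $P_{00}P_{11}>P_{01}P_{10}$. For such $P$, generate a binary $A$ from $Z$ by
$$\mathbb P[A=1|Z=z]=\frac{1+b(z-1)}2,\qquad b^2=1-\frac{P_{01}P_{10}}{P_{00}P_{11}} .\tag{5}$$
Both conditional distributions of $(X,Y)$ given $A$ have determinant zero, so $J=I(X;Y)$. For all other $P$ take $A$ constant, so that $J=0$.

*Step 1: an extremal inequality.* Let $\pi_w$ have uniform marginals and $\mathbb P[X=Y]=w$. For $\alpha\ge1$, define $w\in(\frac12,\frac23)$ by $w/(1-w)=2^{1/(1+\alpha)}$, and let $\pi=\pi_w$. We claim that for all $P$,
$$H_P(Z)-\alpha I_P(X;Y)\le H_\pi(Z)-\alpha I_\pi(X;Y).\tag{6}$$

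By the choice of $w$, the function $-\log\pi_Z(x+y)-\alpha\ell(x,y)$ is constant. So the left side of (6) minus the right side equals
$$\alpha\bigl(\mathbb E_P\ell-I_P(X;Y)\bigr)-D(P_Z\|\pi_Z).$$
Apply Lemma 4 with the channel (5) belonging to $\pi$. Since $J\le I_P(X;Y)$, this expression is at most $\alpha D(P_A\|\pi_A)-D(P_Z\|\pi_Z)$.

Put $\mu=\mathbb E_P(Z-1)$. Then
$$D(P_A\|\pi_A)=\log2-h\bigl(\tfrac{1+b\mu}2\bigr)\le b^2\mu^2\log2 .$$
Comparing power series shows $1+w(\cosh t-1)\le e^{wt^2/2}$ for $w\ge\frac13$. The variational formula for divergence then gives $D(P_Z\|\pi_Z)\ge\mu^2/(2w)$. Finally, $wb^2=1-2^{-1/(1+\alpha)}\le(\log2)/\alpha$. Hence
$$\alpha D(P_A\|\pi_A)\le2(\log2)^2D(P_Z\|\pi_Z).$$
As $2(\log 2)^2<1$, this proves (6).

*Step 2: removing negative correlation.* Given $p\in\Pi_m$, take $\hat p$ from Lemma 3. Add to its auxiliary variable a fair coin which decides whether both inputs are complemented. This preserves $I_1,I_2,I_3$ and the average of $J$, and it does not decrease $I_4$. Afterwards $I_4=h(w)+w\log2$ with $w=\mathbb P[X=Y]$. This function increases up to its maximum $\log3$ at $w=\frac23$.

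Obtain $p'$ by replacing each $P_u$ which is not positively correlated with the product of its marginals. Then $d(p')$ equals the average of $J$, so $d(p')\le d(p)$. The quantities $H(X|Y,U)$, $H(Y|X,U)$ and $w$ do not decrease. Neither does $H(Z|U)$, because the derivative of $H(Z)$ along the replacement is a positive multiple of
$$\log\frac{(P_{01}+P_{10})^2}{P_{00}P_{11}}>0 .$$
If $p'$ has $w\le\frac23$, then $I_4$ has not decreased either, and $\mathcal R(p)\subset\mathcal R(p')$.

*Step 3: the case $w>\frac23$.* There is $w_0\in[\frac12,\frac23)$ such that $p''=\pi_{w_0}$, with constant $U$, satisfies
$$d(p'')\le d(p'),\qquad I_3(p'')-d(p'')\ge I_3(p')-d(p').$$
To see this, average (6) over the conditional distributions of $p'$. Choose $\alpha\ge1$ with $I_\pi(X;Y)=d(p')$ if possible. Take $\alpha=1$ if $d(p')$ is too large for this, and let $\alpha\to\infty$ if $d(p')=0$.

For $l=1,2$ we also have $I_l(p'')=\log2-d(p'')\ge\log 2-d(p')\ge I_l(p')$. Some mixture of $p'$ and $p''$ has $w=\frac23$ and hence $I_4=\log3$. This mixture has $d\le d(p)$, and its region contains $\mathcal R(p)$. ∎

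## V. Application and Example

### A. Cooperation Facilitators

Consider a single MAC and a facilitator which sees both messages and has separate links of rates $C',C''$ to the encoders. Put
$$F(\delta)=\sup\{I_3(p):m\ge1,\ p\in\Pi_m,\ d(p)\le\delta\}.$$
By [7, Section V], the sum capacity lies between $F(C'+C'')-(C'\wedge C'')$ and $F(C'+C'')$.

Proposition 1 gives, for every MAC,
$$F(\delta)\le\Sigma_0+2L\sqrt\delta+\delta .$$
So the square-root gain of [7] has the optimal order. For regular MACs, Proposition 2 and Lemma 8 give
$$F(\delta)=\Sigma_0+\sqrt{2v\delta}+o(\sqrt\delta).$$

The facilitator of [8] broadcasts one of $e^{nC}$ values, so it is a conferencing function with $C_1=C_2=C$. By Corollary 1, the constant achieved in [8] is optimal for regular MACs. The next example shows that it is not optimal for all MACs.

### B. A Channel Which Needs Two Letters

We prove Theorem 3.4. Let $X=(X',X'')\in\mathbb Z_3\times\mathbb Z_2$, $Y\in\mathbb Z_3$ and $Z=(Z',Z'')$. A hidden fair coin decides whether $Z'=X'$ or $Z'=Y$. Independently, $Z''$ is $X''$ plus binary noise whose entropy is $\log2$, $\frac13$ or $0$ according as $Y-X'$ is $0$, $1$ or $2$. Then
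$$H(Z|X=x,Y=y)=\log2+\tfrac13 1_{\{y=x'+1\}} .$$

*One letter.* For independent inputs write $P_{X'}=\frac13+a+b$ and $P_Y=\frac13+a-b$, where $a,b\in\mathbb R^3$ have coordinate sum zero. Pinsker's inequality gives
$$H(Z)\le\log6-\tfrac12\|a\|_1^2\le\log6-\|a\|_2^2 .$$
The cyclic shift rotates the zero-sum plane by $120^\circ$, so
$$\mathbb P[Y=X'+1]\ge\tfrac13-\tfrac12\|a\|_2^2+\tfrac12\|b\|_2^2-\sqrt3\,\|a\|_2\|b\|_2 .$$
Therefore
$$I(X,Y;Z)\le\log3-\tfrac19-\Bigl(\tfrac56\|a\|_2^2+\tfrac16\|b\|_2^2-\tfrac1{\sqrt3}\|a\|_2\|b\|_2\Bigr).$$
The bracket is positive definite, and uniform inputs attain $\log3-\frac19$. Thus $\Sigma_0=\log3-\frac19$, and every maximizer makes $X'$, $Y$ and $Z$ uniform. At a maximizer,
$$D(W(\cdot|x,y)\|P_Z)=\log3-\tfrac131_{\{y=x'+1\}},$$
so $v=\frac2{81}$.

*Two letters.* Let $f$ take the values $1,-1,0$ at $0,1,2$. Take $X_1'',X_2''$ uniform and independent of everything else, and let $(X_1',X_2')$ and $(Y_1,Y_2)$ be independent with distributions
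$$\frac{1+f(x_1+x_2)}9\qquad\text{and}\qquad\frac{1-f(y_1+y_2)}9 .$$
All one-letter marginals are uniform, and the two perturbations cancel at the output. So $(Z_1,Z_2)$ is uniform, and this input attains $2\Sigma_0$, the maximum for $W^2$ over independent inputs.

The two events $\{Y_i=X_i'+1\}$ have probability $\frac13$ each and joint probability
$$\frac1{27}\sum_{t\in\mathbb Z_3}(1+f(t))(1-f(t+2))=\frac4{27}.$$
The sum of their indicators therefore has variance $\frac{14}{27}$, so the parameter $v$ of $W^2$ is at least $\frac{14}{243}$.

Apply Lemma 8 to $W$ with capacities $(C,C)$ and to $W^2$ with capacities $(2C,2C)$. This gives
$$\Sigma_1=\Sigma_0+\sqrt{\tfrac{12}{243}C}+o(\sqrt C),\qquad\Sigma_2\ge\Sigma_0+\sqrt{\tfrac{14}{243}C}+o(\sqrt C).$$
Hence $\Sigma_2>\Sigma_1$ for all small $C$. ∎

## VI. Conclusion and Outlook

A non-causal conference can spend up to $C_1\wedge C_2$ on dependence between the codewords. The resulting gain over Willems' conferencing is at most of square-root order, and this order is attained. The capacity region has a single-letter description in the cases of Theorem 3.

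For arbitrary channels our formula remains regularized, and we do not know a computable replacement. By Section V-B, even the coefficient of $\sqrt C$ need not be given by the one-letter variance. Determining this coefficient for channels of deficient rank remains open.

## Appendix

**Lemma 6.**

a) *If two random words in $\mathcal Z^n$ have expected Hamming distance at most $n\eta$, where $\eta\le\frac12$, then the entropy of either given the other is at most $n\varphi(\eta)$.*

b) *If $Q$ is a product measure on $\mathcal Z^n$ and $Q(E)\ge e^{-n\kappa}$, then $Q$ and $Q(\cdot|E)$ have a coupling with expected Hamming distance at most $n\sqrt{\kappa/2}$.*

*Proof.* Part a is Fano's inequality applied to each letter, together with the concavity of $\varphi$. Part b is a case of Marton's inequality [16], by which any $Q'$ can be coupled to $Q$ with expected Hamming distance at most $\sqrt{nD(Q'\|Q)/2}$. ∎

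**Lemma 7.** *Let $P\ll Q$ be input distributions for $W$, and let $\Phi$ be one of $I(X;Z|Y)$, $I(Y;Z|X)$ and $I(X,Y;Z)$. Then*
$$\Phi(P)-\Phi(Q)\le\sum_{x,y}(P-Q)^+(x,y)\log\frac1{Q(x,y)} .$$
*If all entries of $W$ are at least $\sigma$, then also $\Phi(P)-\Phi(Q)\le\frac12\|P-Q\|_1\log\frac1\sigma$.*

*Proof.* Let $\psi(x,y)$ be the divergence of $W(\cdot|x,y)$ from $Q_{Z|Y=y}$, $Q_{Z|X=x}$ or $Q_Z$, respectively. Then $\Phi(Q)=\mathbb E_Q\psi$ and $\Phi(P)\le\mathbb E_P\psi$. Each reference distribution dominates $Q(x,y)W(\cdot|x,y)$, so $0\le\psi\le\log(1/Q)$. In the second case its entries are at least $\sigma$, so $\psi\le\log(1/\sigma)$. ∎

**Lemma 8.** *For any single MAC and $C_1=C_2=C\to0$, both $\Sigma_1$ and $\sup\{I_3(p):p\in\Pi_1,\ d(p)\le C\}$ equal $\Sigma_0+\sqrt{2vC}+o(\sqrt C)$.*

*Proof.* In natural units, [8, Lemma 2] states that
$$\omega(\delta):=\max_{I(X;Y)\le\delta}I(X,Y;Z)-\Sigma_0=\sqrt{2v\delta}+o(\sqrt\delta).\tag{7}$$
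Taking $U$ constant gives both lower bounds. Since $\omega$ is bounded, for each $\eta>0$ there is $c$ with $\omega(\delta)\le(\sqrt{2v}+\eta)\sqrt\delta+c\delta$ for all $\delta\geq 0$. Jensen's inequality over $U$ and the bound $s(p)\le I_3(p)+2C$ give the upper bounds. ∎
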